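\documentclass[twoside,twocolumn,english,prl]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\prf}[1]{\smallskip\noindent\emph{#1.}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Quadratic law for the sign reversals of the boson-boson interaction in planar Bose-Fermi mixtures under a synthetic magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice fermions in a synthetic magnetic field mediate a boson-boson interaction whose sign oscillates with frequency. This effect has been computed for a few values of the flux. We prove a law for the number of sign reversals near every rational flux $p_0/q_0$. At flux $f$ and fermion filling $\nu\le1/2$ there are asymptotically at least $\nu(2-3\nu)(q_0f-p_0)^{-2}$ of them, however weak the interspecies coupling. At fine but nonzero frequency resolution both the exponent and the constant are sharp. For example, $f=1/q$ at half filling gives $(1+o(1))q^2/4$ reversals. We also find the limiting fraction of frequencies at which the bosons attract.
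\end{abstract}

\maketitle

Neutral atoms can be made to move as if they were charged. Raman dressing gives them a vector potential \cite{lin}, and laser-assisted tunneling threads a sizable fraction $f$ of a flux quantum through each plaquette of an optical lattice \cite{lattice}. Fermions in such a lattice fill the Hofstadter spectrum \cite{hofstadter}, whose structure depends on the arithmetic of $f$. A second species coupled to the fermions inherits this dependence.

Interactions between bosons that are mediated by a Fermi gas have been measured \cite{mediated}. Polak \cite{polak}, building on Ref.~\cite{polakkopec}, studied their local retarded part in a synthetic field. He evaluated it for $f=0$, $1/2$, $1/3$, $1/4$, $1/6$, $1/8$ and $3/8$ from closed formulas for the density of states (DOS), and found one sign reversal in the first two cases and more at larger denominators. To our knowledge no law for this number has been given since. The one-particle levels near a rational flux are well understood \cite{hs,bfw}, but the response is governed by \emph{sums} of two levels. The closest result on these is that sums of Hofstadter spectra have zero measure for a special dense set of irrational fluxes \cite{hlqz}. It provides no count of resonances. General theorems on sums of convex sequences \cite{convex} give less than quadratic growth, and counting distinct sums does not show that they are spectrally resolved.

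In this Letter we obtain the counting law near every rational flux, including zero field and all the values above. Equally spaced Landau levels would give a number of resonances proportional to the number of levels. We show that on the lattice almost all transitions have different frequencies, apart from the degeneracy forced by particle-hole symmetry. Each resolved transition reverses the sign twice, so the number of reversals is quadratic in the number of levels.

The mixture is described by the Bose-Fermi Hubbard Hamiltonian \cite{albus} on the square lattice,
\begin{equation}
\mathcal H=\mathcal H_b+\sum_{i,j}c_i^\dagger(H_f-\mu)_{ij}c_j+U_{bf}\sum_i n_{bi}n_{fi}.
\end{equation}
Here $\mathcal H_b$ is the Bose-Hubbard Hamiltonian with on-site repulsion $U_b$. In units of the fermion hopping, $H_f=X+X^\dagger+Y+Y^\dagger$, where the unit hops $X,Y$ carry the Peierls phases and $XY=e^{2\pi if}YX$. The DOS $\rho_f$ is the spectral measure of $H_f$ at any site. It is an even probability measure on $[-4,4]$ without atoms. We work at zero temperature and fixed filling $\nu=\rho_f((-\infty,\mu))$. By particle-hole symmetry we may take $0<\nu\le1/2$.

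The local interaction of Ref.~\cite{polak}, obtained by eliminating the fermions to second order in $U_{bf}$, is
\begin{align}
U_{\rm eff}(\omega)&=U_b+U_{bf}^2\,\mathrm{Re}\,\chi_f(\omega+i\gamma),\label{U}\\
\chi_f(z)&=G(z)+G(-z),\quad G(z)=\int\frac{d\sigma(e)}{z-e}.
\end{align}
The particle-hole measure $\sigma$ is the image of $d\rho_f(E)\,d\rho_f(E')$, restricted to $E'<\mu<E$, under $e=E-E'$. The parameter $\gamma$ is the frequency resolution; Ref.~\cite{polak} takes $\gamma=0^+$.

Fix any threshold $\kappa>0$. The number of reversals $N$ is the largest $n$ for which there are frequencies $0<\omega_0<\dots<\omega_n<8$ where $U_{\rm eff}$ alternates in sign and has modulus at least $\kappa$.

\stmt{Theorem.} \emph{Let $f_0=p_0/q_0$ be in lowest terms, with $0/1$ allowed, and put $\delta=|q_0f-p_0|>0$. There is $A_0=A_0(f_0)$ such that the following hold for all fixed $\nu$, $\kappa$, $U_b\ge0$ and $U_{bf}\ne0$.}

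\emph{(a) As $f\to f_0$ through real values,}
\begin{equation}
N\ge\frac{\nu(2-3\nu)-o(1)}{(q_0f-p_0)^2},\label{lower}
\end{equation}
\emph{uniformly in $0<\gamma\le\delta^{A_0}$. For rational $f$ one may also take $\gamma=0^+$.}

\emph{(b) Let $f=p/q$ with $|q_0p-p_0q|=1$, so that $\delta=1/q$, and let $\gamma=q^{-A}$ with fixed $A\ge A_0$. As $q\to\infty$,}
\begin{equation}
N=[\nu(2-3\nu)+o(1)]\,q^2.\label{law}
\end{equation}

\emph{(c) In case (b), for each closed interval $J\subset(0,8)$, the length of $\{\omega\in J:U_{\rm eff}(\omega)<0\}$ tends to}
\begin{equation}
\frac1\pi\int_J\left|\arg\left[U_b+U_{bf}^2\chi_{f_0}(\omega+i0)\right]\right|d\omega,\label{fraction}
\end{equation}
\emph{where $\arg$ is the principal argument.}
\medskip

The proof locates the levels, separates their sums, and then converts resonances into reversals. Constants $c,C$ and implied constants may depend on all fixed data, including the compact sets chosen below. We write $O(\delta^\infty)$ for a quantity smaller than every power of $\delta$.

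We first recall the band structure at a rational flux $p/q$. With clock and shift matrices $\mathsf x,\mathsf y$, the Bloch matrix $\mathsf H(k_1,k_2)=e^{ik_1}\mathsf x+e^{ik_2}\mathsf y+\mathrm{h.c.}$ obeys Chambers' relation \cite{chambers}
\begin{equation}
\det(E-\mathsf H)=\Delta_f(E)-2\cos qk_1-2\cos qk_2,\label{chambers}
\end{equation}
where $\Delta_f$ is an even or odd monic polynomial of degree $q$. For $|u|\le4$ all roots of $\Delta_f-u$ are real. Hence the zeros and critical points of $\Delta_f$ are real and simple, and its critical values lie outside $(-4,4)$. There are $q$ bands of weight $1/q$, on which the DOS is
\begin{equation}
\begin{split}
\rho_f(E)&=q^{-1}|\Delta_f'(E)|\,R(\Delta_f(E)),\\
R(u)&=\frac1{4\pi}\,{}_2F_1\!\left(\tfrac12,\tfrac12;1;1-\tfrac{u^2}{16}\right).
\end{split}\label{dos}
\end{equation}
On $[-4,4]$, $R$ is the usual zero-field DOS. It is positive and analytic for all real $u\ne0$, and is not integrable at infinity. Near the origin,
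\begin{equation}
R(u)=a(u)\ln(1/|u|)+b(u),\label{log}
\end{equation}
with even analytic $a,b$ and $a(0)>0$. The zeros of $\Delta_f$ are thus the van Hove energies.

From now on $\Delta$ and $\rho$ without a subscript refer to $f_0$. For every real $f$ near $f_0$,
\begin{equation}
\sup_E\left|\int_{-\infty}^E d(\rho_f-\rho)\right|\le\delta^{1/2-o(1)}.\label{ids}
\end{equation}
Indeed, cutting the lattice into boxes of side about $\delta^{-1/2}$ changes the integrated DOS by $O(\delta^{1/2})$, by the rank inequality. Within a box, in the Landau gauge, the two Hamiltonians differ by $O(\delta^{1/2})$ in norm. Since $\rho$ has only logarithmic singularities, Eq.~(\ref{ids}) follows.

Let $\Omega=(-\frac12,\frac12)\setminus\frac1{2q_0}\mathbb Z$, and define $F$ on $\Omega$ by
\begin{equation}
\int_0^{F(s)}\rho(E)\,dE=s.
\end{equation}
This function is odd, increasing and analytic, with $F'=1/\rho(F)$. Each component of $\Omega$ corresponds to a half-band, between a van Hove energy and a band edge. Detuning the flux quantizes $s$ in steps of $\delta$.

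\stmt{Lemma 1.} \emph{Let $K=-K\subset\Omega$ be compact. Near $K$ there are odd functions $F_\delta$, with $F_\delta-F=O(\delta)$ in every $C^k$ norm, such that for each $s\in K\cap\delta\mathbb Z$ the measure $\rho_f$ has mass at least $c\delta^2$ within $O(\delta^\infty)$ of $F_\delta(s)$.}

\prf{Proof} We use the Bohr-Sommerfeld theorem to all orders \cite{bs}, in the following form. Let $\lambda\sim\sum_kh^k\lambda_k$ be a real symbol on $\mathbb R^2$, bounded with all derivatives. Suppose that, for a closed interval $I$, the set $\lambda_0^{-1}(I)$ is compact and consists of connected regular level curves. Then in any smaller interval the eigenvalues of the Weyl operator $\mathrm{Op}(\lambda)$ are, up to $O(h^\infty)$, the solutions of $S_h(E)\in2\pi h\mathbb Z$. Here $S_h\sim S_0+hS_1+\cdots$ in $C^\infty$, and $S_0(E)$ is the area enclosed by the level curve. The eigenfunctions are microlocalized in $\lambda_0^{-1}(I)$.

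The reduction to this theorem follows Helffer and Sj\"ostrand \cite{hs}. Put $h=2\pi\delta/q_0$ and $\xi=-ih\partial_x$. With the matrices for $f_0$ and a suitable sign, $\hat X=\mathsf xe^{ix}$ and $\hat Y=\mathsf ye^{\pm i\xi}$ satisfy the same relation as $X,Y$. The corresponding Hamiltonian $\hat H$ on $L^2(\mathbb R;\mathbb C^{q_0})$ has symbol $\mathsf H(x,\pm\xi)$.

Fix a half-band with $s>0$. By Eq.~(\ref{chambers}), its level curves around one extremum fill an annulus on which its energy $\lambda_0$ is a simple eigenvalue, and $|dS_0/ds|=4\pi^2/q_0=2\pi h/\delta$. Choose a smooth unit eigenvector $w_0$ on the annulus. The equation $\mathsf H\#w=w\#\lambda$, with $\#$ the Moyal product, has a solution in power series of $h$. Indeed, order $k$ prescribes $(\mathsf H-\lambda_0)w_k-\lambda_kw_0$, which can take any value. Multiplying $w$ on the right by the Moyal inverse square root of $w^\dagger\#w$, we arrange $w^\dagger\#w=1$. Then $\lambda=w^\dagger\#\mathsf H\#w$ is real.

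Sum these series asymptotically. Outside a slightly smaller annulus, cut off $w$ and extend $\lambda$ without adding level curves at the energies considered. Applying $\mathrm{Op}(w)$ to the scalar eigenfunctions and normalizing gives unit vectors $\psi$ with
\[
\|(\hat H-E)\psi\|=O(h^\infty),\quad \|x^3\psi\|+\|\xi^3\psi\|=O(1).
\]
Reduce the additive constant in $S_0$ modulo $2\pi h$ and invert $S_h$. The energies then take the form $E=F_\delta(s)$ with $s\in\delta\mathbb Z$.

To bound the mass, let $P$ be a polynomial that is nonnegative on $[-4,4]$, and write $P(H_f)=\sum a_{jk}X^jY^k$. Up to a phase, $a_{jk}$ is a matrix element of the positive operator $P(H_f)$, so $|a_{jk}|\le\int P\,d\rho_f$. The same expansion holds for $P(\hat H)$. Since $\hat X^j\hat Y^k$ shifts $\xi$ by $hj$ and $x$ by $\pm hk$,
\[
|\langle\psi,\hat X^j\hat Y^k\psi\rangle|\le C(1+h|j|+h|k|)^{-3}.
\]
Summing gives $\langle\psi,P(\hat H)\psi\rangle\le Ch^{-2}\int P\,d\rho_f$. The spectral measure of $\psi$ is therefore at most $Ch^{-2}\rho_f$, and at least half of it lies within $O(h^\infty)$ of $E$. Evenness of $\rho_f$ handles $s<0$.\fin

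Two transitions have the same frequency when $\sum_{i=1}^4F_\delta(s_i)=0$. We must therefore count lattice points near a surface, and for this we need two properties of $F$.

Let $Z\subset\Omega$ consist of the zeros of $F''$, the zeros of
\[
W=2F''F^{(4)}-3(F''')^2,
\]
and the points where $F$ is a sum of three zeros of $\Delta$ (repetitions allowed). At the van Hove end $(s_*,E_*)$ of a half-band, Eq.~(\ref{log}) gives
\begin{equation}
F-E_*\sim\frac{c\,(s-s_*)}{\ln(1/|s-s_*|)},\quad F'\sim\frac c{\ln(1/|s-s_*|)}.\label{vh}
\end{equation}
Thus $F'$ is neither constant nor fractional linear. Neither $F''$ nor $W$, the numerator of the Schwarzian derivative of $F'$, can vanish identically, and $Z$ is discrete in $\Omega$. Call $(s_1,s_2)\in(\Omega\setminus Z)^2$ \emph{regular} if $|s_1|\ne|s_2|$. Regular pairs form an open set of full measure.

\stmt{Lemma 2.} \emph{(i) No nonzero polynomial $P(s_1,s_2,s_3)$ vanishes on an open piece of a level surface of $F(s_1)+F(s_2)+F(s_3)$.}

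\emph{(ii) Let $(s_1,s_2)$ and $(s_3,s_4)$ be regular, and let $v=(v_1,v_2,v_3,0)\ne0$. Suppose that $\sum_iF(s_i+tv_i)=0$ for all small $t$. Then, up to exchanging the indices $1$ and $2$, we have $s_3=-s_1$, $s_4=-s_2$ and $v\propto(1,0,-1,0)$.}

\prf{Proof} Put $Q=\Delta\Delta'(\Delta^2-16)$, whose zeros are real. By Eq.~(\ref{dos}), $\rho$ solves a second-order linear differential equation whose coefficients are polynomials in $E$ and $1/Q$. Each branch of $F^{-1}$ therefore continues along any path that avoids the zeros of $Q$.

(i) Suppose that $P$ vanishes, and let $E_*$ be the van Hove energy of the half-band of $s_1$. Freeze $s_2$, so that $F(s_1)=E$ and $F(s_3)=e-E$ with $e$ constant. For a generic $s_2$ we have $P(\cdot,s_2,\cdot)\not\equiv0$ and $Q(e-E_*)\ne0$. Continue $E$ to $E_*$ through the upper half-plane. At $E_*$ the function $s_3(E)$ is analytic and nonconstant. Then $P=0$ gives $s_1(E)$ a Puiseux expansion, contrary to Eq.~(\ref{vh}).

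(ii) Use Eq.~(\ref{dos}) to continue each branch of $F$ along the real axis past its band edge. Its maximal interval has one van Hove end, where $F'\to0$ and there is no Puiseux expansion. The other end is either infinite or a square-root point, where $F$ reaches a critical point of $\Delta$ and $F'\to\infty$. In between, $F'>0$.

The identity persists on the intersection of the maximal $t$-intervals of the moving terms, those with $v_i\ne0$. At an endpoint, a single square-root singularity cannot cancel, since the other derivatives stay bounded. A single van Hove singularity cannot cancel either, since the other terms have Puiseux expansions. With at most three moving terms, square-root points cannot occur at both endpoints. If one endpoint is infinite, they do not occur at all. So at some endpoint at least two terms reach their van Hove ends.

A third moving term would have derivative tending to zero there, so it too would be at its van Hove end. Then $s_4\in Z$, which is excluded. Hence exactly two terms $i,j$ move, and their sum is a constant $e$, equal to a sum of two zeros of $\Delta$.

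Put $\tilde\Delta(E)=\Delta(e-E)$. Differentiating the identity gives, on one side of a van Hove energy $E_*$,
\[
|\Delta'|R(\Delta)=k\,|\tilde\Delta'|R(\tilde\Delta)
\]
with a constant $k>0$. The analytic coefficients of $\ln|E-E_*|$ must agree, so the same relation holds with $a$ in place of $R$. Near the origin $R/a$ is strictly monotone in $|u|$. Dividing the two relations therefore gives $\Delta^2=\tilde\Delta^2$. The zeros of $\Delta$ are thus symmetric about $e/2$ as well as about $0$, which forces $e=0$. Consequently $s_j=-s_i$ and $v_j=-v_i$. Regularity excludes $\{i,j\}=\{1,2\}$, and the two remaining terms must cancel each other.\fin

Both properties can be tested on finitely many derivatives. By the differential equation, the real algebra generated by $s$, $F$, $1/Q(F)$, $\rho(F)^{\pm1}$ and $\rho'(F)$ is closed under $d/ds$. Take one copy for each $s_i$, and adjoin the $v_i$ and the coefficients of a general polynomial $P$ of degree at most $D$. The resulting ring is Noetherian. It contains the functions
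\[
\Phi_j=\frac{d^j}{dt^j}\sum_{i=1}^4F(s_i+tv_i)\Big|_{t=0},
\]
and all derivatives of $P$ along the level surfaces in the coordinates $s_1,s_2$. Hence there is $m=m(f_0,D)\ge3$ such that, in either family, vanishing at a point for orders $0,\dots,m$ implies vanishing for all orders.

We can now show that accidental degeneracies are rare. The argument combines the determinant method of Bombieri and Pila \cite{bp} with Jarn\'ik's triangle argument \cite{jarnik}. Related counts exist for equal sums of polynomial values \cite{browning} and for points near a fixed definable set \cite{habegger}. Here the surface varies with $\delta$ and is only known to be smooth.

\stmt{Lemma 3.} \emph{There is $B=B(f_0)$ with the following property. For any compact set $\mathcal K$ of regular pairs, the inequality}
\begin{equation}
\Big|\sum_{i=1}^4F_\delta(s_i)\Big|\le\delta^B,\quad(s_1,s_2),(s_3,s_4)\in\mathcal K\cap\delta\mathbb Z^2,\label{quad}
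\end{equation}
\emph{has $O(\delta^{-11/6})$ solutions with $\{s_3,s_4\}\ne\{-s_1,-s_2\}$.}

\prf{Proof} Let $M=\binom{D+3}3$, and let $\Lambda$ be the sum of the degrees of the $M$ lowest monomials in two variables. As $\Lambda\ge cM^{3/2}$, we can fix an absolute $D$ with $\Lambda>12DM$. Take an integer $B>\max(DM,2m)$. It does not depend on $\mathcal K$.

Fix $s_4$. The solutions $(s_1,s_2,s_3)$ lie in $O(\delta^{-1/6})$ cubes of side $\delta^{1/12}$. In one such cube they satisfy $s_3=T(s_1,s_2)+O(\delta^B)$, where $T$ is the Taylor polynomial of degree $12B$ of the surface $\sum F_\delta(s_i)=0$. Its coefficients are bounded.

Evaluate the $M$ monomials of degree at most $D$ at any $M$ solutions in the cube. Since the points lie in $\delta\mathbb Z^3$, the determinant is zero or has modulus at least $\delta^{DM}$. On the other hand, substitute $T$ for $s_3$ and expand each row in the displacements of $s_1,s_2$ from the center. A nonzero term needs $M$ distinct monomials in these displacements, so the determinant is $O(\delta^{\Lambda/12}+\delta^B)$. It therefore vanishes for small $\delta$. Hence one polynomial $P$ of degree at most $D$, with coefficient vector of norm one, vanishes at all solutions in the cube.

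The polynomial $g=P(s_1,s_2,T(s_1,s_2))$ has bounded degree, and $|g|\le C\delta^B$ at each solution. There the $m$-jet of the graph of $T$ is $o(1)$-close to that of a level surface in Lemma 2(i). By that lemma, the choice of $m$ and compactness, some derivative of $g$ of order at most $m$ has modulus at least $c$. By equivalence of norms on polynomials of bounded degree, $\sup|g|\ge c\delta^{2m}$ on the disc of radius $\delta^2$ about $(s_1,s_2)$. Since $B>2m$, each solution projects to within $\delta^2$ of the curve $g=\pm2C\delta^B$.

This algebraic curve has bounded degree, so its relevant part consists of $O(1)$ points and convex arcs. Cut it into $O(\delta^{-2/3})$ pieces, each with length and tangent rotation at most $c_1\delta^{2/3}$. The solutions attached to one piece lie within $O(c_1^2\delta^{4/3}+\delta^2)$ of a segment in $\mathbb R^3$ of length $O(c_1\delta^{2/3})$. For a small fixed $c_1$, any three of them span an area below $\delta^2/2$. Being lattice points, they are collinear.

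The pieces with at most $m$ solutions contribute in total
\[
O(\delta^{-1}\,\delta^{-1/6}\,\delta^{-2/3})=O(\delta^{-11/6}).
\]

Suppose that a piece has more than $m$ solutions, and let $v$ be the unit direction of their line. The points are at least $\delta$ apart. The divided differences of $\sum F_\delta(s_i+tv_i)$ of order at most $m$ at these points are therefore $O(\delta^{B-m})$. By the mean value theorem and $F_\delta-F=O(\delta)$, every solution of the piece satisfies
\begin{equation}
\Phi_0,\dots,\Phi_m=O(\delta^{2/3}).\label{jets}
\end{equation}
By compactness it is $o(1)$-close to a configuration of Lemma 2(ii). After relabeling and rescaling $v$, write $s_3=-s_1-\alpha$ and $v=(1,\theta,-1-\beta,0)$ with $\alpha,\beta,\theta$ small. For $j\ge1$,
\[
\Phi_j=F^{(j)}(s_1)+\theta^jF^{(j)}(s_2)-(1+\beta)^jF^{(j)}(s_1+\alpha).
\]
The Jacobian of $(\Phi_1,\Phi_2,\Phi_3)$ with respect to $(\theta,\beta,\alpha)$ at zero is $F'(s_2)W(s_1)$, which is bounded away from zero. So Eq.~(\ref{jets}) gives $s_1+s_3=O(\delta^{2/3})$, and the bound on $\Phi_0$ then gives $s_2+s_4=O(\delta^{2/3})$.

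There are $O(\delta^{-2/3})$ choices for these two offsets in $\delta\mathbb Z$, and they are not both zero. If $\alpha\ne0$, fix $s_2$ as well. Since $F''$ does not vanish on the projections of $\mathcal K$, the function $F_\delta(s_1)-F_\delta(s_1+\alpha)$ has slope at least $c\delta$ in modulus on each of finitely many intervals. Thus Eq.~(\ref{quad}) leaves $O(1)$ values of $s_1$. The other case is symmetric. These solutions number $O(\delta^{-5/3})$.\fin

It remains to convert resonances into reversals. We have no control over many other transitions, in particular those involving levels near the van Hove energies. The next argument uses only that their spectral weight is positive.

\prf{Proof of part (a)} Label a transition by the empty level $s_1$ and the occupied level $-s_2$. Its frequency $F_\delta(s_1)+F_\delta(s_2)$ is symmetric in the two labels, so we keep the region
\[
\mathcal D=\{\nu-\tfrac12<s_1<s_2,\ \ \tfrac12-\nu<s_2<\tfrac12\},
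\]
whose area is $\nu(2-3\nu)/2$. Let $\mathcal K_0\subset\mathcal D$ be a finite union of closed rectangles of regular pairs. By Eq.~(\ref{ids}), its two levels lie on opposite sides of $\mu$, with a fixed margin, when $\delta$ is small.

Apply Lemma 3 to $\mathcal K_0\cup(-\mathcal K_0)$. We obtain $n=(|\mathcal K_0|-o(1))\delta^{-2}$ frequencies in a fixed compact subset of $(0,8)$, mutually more than $\delta^B$ apart. Put
\[
A_0=B+9,\qquad\eta=\delta^{A_0},\qquad\ell=\delta^B/4.
\]
By Lemma 1, $\sigma$ has mass at least $c\delta^4$ within $\eta$ of each such frequency $\omega_*$.

For $\zeta\notin[-1,0]$ we have
\begin{equation}
\frac1\pi\int_0^1\sqrt{\frac{1-x}x}\,\frac{dx}{x+\zeta}=\sqrt{1+\frac1\zeta}-1,\label{average}
\end{equation}
and the real part of the right side is never below $-1$. Take $\zeta=(\omega_*+2\eta+i\gamma-e)/\ell$. If $|e-\omega_*|\le\eta$ and $\gamma\le\eta$, then $\mathrm{Re}\,\zeta>0$ and $|\zeta|\le4\eta/\ell$, so the square root has real part at least $(\ell/8\eta)^{1/2}$. Integrate Eq.~(\ref{average}) against $\sigma$, whose mass is at most one. It follows that a weighted mean of $\mathrm{Re}\,G(\omega+i\gamma)$ over $[\omega_*+2\eta,\omega_*+2\eta+\ell]$ is at least
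\[
\frac2\ell\left(c\delta^4\sqrt{\ell/8\eta}-1\right)\ge\frac1\ell
\]
for small $\delta$. The mirror argument gives a mean of at most $-1/\ell$ to the left of $\omega_*$.

The term $G(-z)$ is bounded at these frequencies. So $U_{\rm eff}\le-\kappa$ somewhere just below each $\omega_*$, and $U_{\rm eff}\ge\kappa$ somewhere just above it. The windows are disjoint, whence $N\ge2n-1$. Letting $\mathcal K_0$ exhaust the area of $\mathcal D$ proves Eq.~(\ref{lower}).

For rational $f$, Eq.~(\ref{dos}) shows that $\sigma$ has a H\"older continuous density. Then $G$ is continuous up to the real axis, and the two mean-value bounds persist as $\gamma\to0^+$.\fin

For the matching upper bound we approximate the response by a rational function and count its zeros. As in Newman's approximation of $|x|$ \cite{newman}, a branch point requires only a few geometrically spaced poles.

\prf{Proof of part (b)} Put $\varepsilon=\gamma^2/q^2$. Call a band of $H_f$ narrow if its width is at most $\varepsilon$, and wide otherwise. We first show that at most $q^{1/2+o(1)}$ bands are wide.

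Let $L_f(E)=\int\ln|E-E'|\,d\rho_f(E')$. By Eq.~(\ref{chambers}), $L_f=q^{-1}L_0(\Delta_f)$ and $L_{f_0}=q_0^{-1}L_0(\Delta)$, where
\[
L_0(u)=\int_0^{2\pi}\frac{dk}{2\pi}\,\mathrm{arccosh}\max\{1,|u/2-\cos k|\}.
\]
For bounded $u$, the integrand is at least $c|u|^{1/2}$ on an interval of length $c|u|^{1/2}$. Hence $L_{f_0}\ge c|\Delta|$ on $[-4,4]$, whereas $L_f=O(1/q)$ on the bands of $H_f$.

The average of $\ln|E-E'|$ over $E$ in a wide band has total variation $O(\ln q)$ for $E'\in[-4,4]$. Integrating by parts and using Eq.~(\ref{ids}), we find that the mean of $|\Delta|$ over that band is at most $q^{-1/2+o(1)}$. The band thus meets a $q^{-1/2+o(1)}$-neighborhood of the zeros of $\Delta$. By Eq.~(\ref{ids}) this neighborhood has $\rho_f$-mass at most $q^{-1/2+o(1)}$. Each band has mass $1/q$, which proves the claim.

Replace every narrow band by a point mass at its midpoint. Transitions between narrow bands then give simple poles of $G$. By the symmetry $E\to-E$, at most $|\mathcal D|q^2+O(q)$ of these poles are distinct.

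In a wide band, discard the part where $u=\Delta_f(E)$ is within $\varepsilon$ of $\{0,\pm4\}$. Divide the remaining range of $u$ into $O(\ln q)$ intervals. Each is to have length at most a small fixed fraction of the distance $r$ from its center $u_0$ to $\{0,\pm4\}$. The inverse branch $E(u)$ is univalent on $|u-u_0|<r/2$, since this disc contains no critical value. By Koebe's theorems, its image contains the disc of radius $r|E'(u_0)|/8$ about $E(u_0)$, and the image of the interval lies in the concentric disc four times smaller. This radius is at least $q^{-O(1)}$, because Markov's inequality gives $|\Delta_f'|\le8q^2/\varepsilon$ on the band.

On the larger of these two discs $\Delta_f$ is bounded, and $R(\Delta_f)$ is analytic and $O(\ln q)$. By Cauchy's estimates, a Taylor polynomial of degree $O(\ln q)$ approximates the density (\ref{dos}) on the piece to within $\varepsilon$ in $L^1$. Its coefficients are at most $e^{O(\ln^2q)}$. We make this replacement on all pieces, keeping occupied and empty weight separate. All the replacements together change $G(\omega+i\gamma)$ by $O(\varepsilon\gamma^{-2}+\varepsilon\gamma^{-1}q\ln q)=o(1)$.

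A pair of bands, at least one of them wide, now contributes
\[
P_0(z)+\sum_kP_k(z)\ln[-i(z-e_k)]
\]
to $G$. There are $O(\ln^2q)$ real points $e_k$, and the polynomials have degree $O(\ln q)$ and coefficients at most $e^{O(\ln^2q)}$. For $\zeta=-i(z-e_k)$, which has real part $\gamma$, use
\[
\ln\zeta=\int_0^\infty\Big(\frac1{1+t}-\frac1{\zeta+t}\Big)dt.
\]
Restrict the integral to $|\ln t|\le\ln^3q$ and split it into dyadic intervals. On each, expand $1/(\zeta+t)$ about the midpoint to $\lceil\ln^3q\rceil$ terms; the ratio of this series is at most $1/3$. This gives a rational approximation of degree $O(\ln^6q)$ with error $e^{-c\ln^3q}$. Each such pair of bands therefore adds $O(\ln^8q)$ to the degree, and the total error is $o(1)$.

There are at most $q^{3/2+o(1)}$ such pairs. Uniformly for $|\omega|\le8$, we conclude that $G(\omega+i\gamma)$ is within $o(1)$ of a rational function $\tilde G(\omega)$ of degree
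\[
d\le|\mathcal D|q^2+q^{3/2+o(1)}.
\]
The function $U_b+U_{bf}^2\,\mathrm{Re}[\tilde G(\omega)+\tilde G(-\omega)]$ is even and rational, of degree at most $4d$, and has no real poles. It has at most $2d$ sign changes for $\omega>0$. For large $q$ it differs from $U_{\rm eff}$ by less than $\kappa$, so $N\le2d$. Together with part (a) this proves Eq.~(\ref{law}).\fin

The approximation itself does not use the hypothesis on $p/q$, which served only to count wide bands. Hence $N=O(q^2\ln^8q)$ for \emph{all} fractions $p/q$ when $\gamma=q^{-A}$. Up to logarithms, no flux of denominator $q$ gives more reversals than those in part (b).

Finally we determine how much of the frequency axis is attractive. We adapt the characteristic-function argument of Aizenman and Warzel \cite{aw}.

\prf{Proof of part (c)} First, $\mathrm{Im}\,\chi_f(\omega+i\gamma)\to0$ in measure on $J$. Transitions between narrow bands contribute $O(\gamma q^6)=o(1)$ outside their $q^{-3}$-neighborhoods, whose total length is $O(1/q)$. The other transitions have total weight at most $q^{-1/2+o(1)}$, so their contribution tends to zero in $L^1$. The term $G(-z)$ contributes $O(\gamma)$.

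By Eq.~(\ref{ids}), $\sigma$ converges weakly to its value at $f_0$. For $t\ge0$ the functions $e^{-itG(z+i\gamma)}$ are analytic and bounded by one in the upper half-plane, and they converge pointwise there. Poisson kernels span a dense subspace of $L^1$, so the boundary values converge weak-$*$. Also $G(-\omega-i\gamma)$ converges uniformly on $J$. Writing $\chi=\chi'+i\chi''$, we obtain
\[
\int_Je^{-it\chi_f'}\,d\omega\ \longrightarrow\ \int_Je^{-it\chi'_{f_0}-|t\chi''_{f_0}|}\,d\omega,
\]
first for $t\ge0$ and then, by conjugation, for all $t$.

The distribution of $\chi_f'$ over $J$ thus tends to a mixture of Cauchy laws with centers $\chi'_{f_0}(\omega)$ and widths $|\chi''_{f_0}(\omega)|$. The mixture has no atoms, since a nonconstant analytic function cannot have a constant boundary value on a set of positive measure. Its weight below $-U_b/U_{bf}^2$ is Eq.~(\ref{fraction}).\fin

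The integrand in Eq.~(\ref{fraction}) is positive wherever the gas at flux $f_0$ absorbs. A mixture that is repulsive at every frequency at $f_0$ therefore becomes attractive on a finite fraction of the frequency axis under the arbitrarily small detunings of part (b).

These results concern the kernel (\ref{U}), which is local and of second order in $U_{bf}$. With $U_b=0$ they describe the exact linear response of the free Fermi gas. We draw no conclusion about the Mott lobes, since an instantaneous interaction is not a controlled approximation near a narrow resonance. We have not computed $A_0$, so we make no claim that present experiments resolve all the reversals. The upper bound, unlike the lower one, uses the nonzero resolution and threshold.

In summary, detuning the flux from any rational value $p_0/q_0$ produces asymptotically at least $\nu(2-3\nu)(q_0f-p_0)^{-2}$ sign reversals of the fermion-mediated interaction, and the Farey neighbors of $p_0/q_0$ attain this bound. The coefficient is independent of the reference flux and of both couplings. It equals $1/4$ at half filling and takes its largest value, $1/3$, at fillings $1/3$ and $2/3$.

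\end{document}
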